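# A short route to the quasimodularity and large genus limits of Siegel–Veech constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Möller and Zagier proved that torus coverings counted with Siegel–Veech weight have quasimodular generating series. They went on to expand the Masur–Veech volume and the area Siegel–Veech constant of the principal stratum to all orders in $1/g$. We derive both results from one elementary identity, obtained by moving a single particle in the Maya diagram of a partition.

In Part I this identity gives the quasimodularity theorem, and the Bloch–Okounkov theorem on the way. In Part II its limit as $q\to1$ gives closed formulas for the principal stratum. The expansions are read off from these by one estimate, proved in the appendix.

## Introduction

The paper [CMZ] has two main results, stated below as Theorems A and B. We prove both without assuming any result of that paper.

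**Part I: Quasimodularity.** Let $\Pi=(\mu_1,\dots,\mu_n)$ with $n\ge1$ and $\mu_i\ge2$. A *Hurwitz tuple* of degree $d$ and profile $\Pi$ is a tuple $(\alpha,\beta,\gamma_1,\dots,\gamma_n)$ in $S_d$ in which $\gamma_i$ is a $\mu_i$-cycle and $\beta^{-1}\alpha^{-1}\beta\alpha=\gamma_n\cdots\gamma_1$. It describes a covering of a torus with $n$ branch points.

Write $r_m(\alpha)$ for the number of $m$-cycles of $\alpha$, and put $S_p(\alpha)=\sum_m m^pr_m(\alpha)$. Summing over the tuples of all degrees, set
$$N(\Pi)=\sum\frac{q^d}{d!},\qquad c_p(\Pi)=\sum S_p(\alpha)\,\frac{q^d}{d!}.$$
A superscript $0$ restricts the sum to connected coverings, and a prime to coverings without unramified components. We write $\mathrm{Tr}^n$ for the profile $(2,\dots,2)$.

- **Theorem A** ([CMZ, Theorem 6.4]). *Let $p\ge-1$ be odd. Then $c^0_p(\Pi)$ and $c'_p(\Pi)$ are quasimodular forms of mixed weight at most $p+1+\sum(\mu_i+1)$. For $\Pi=\mathrm{Tr}^n$ they have pure weight $3n+p+1$.*

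The parity condition appears in the introduction and the proof of [CMZ]. It is necessary, since for even $p$ the non-zero series $c_p^0(\mathrm{Tr}^2)$ would have odd weight.

The difficulty lies in averaging hook-length moments over partitions. In [CMZ] a formula for these averages is found by experiment, proved through an identity between Bloch–Okounkov correlators, and then extrapolated to $p=-1$. A second proof of quasimodularity, by Goujard and Möller [GM], uses graph sums and constant terms of quasi-elliptic functions. Our Theorem 1.1 computes the contribution of each hook length in a few lines, so all $p$ are treated at once and no elliptic functions occur.

The idea behind Theorem 1.1 is detailed balance. Its unweighted case is the count of hooks due to Bessenrodt [Bes] and Bacher–Manivel [BM]. It is also a combinatorial relative of the device of carrying an operator around a trace, used by Zhu [Zh] and Okounkov [Ok, §3.3]. Other proofs of the Bloch–Okounkov theorem [BO] are given in [Za] and [HM].

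**Part II: Large genus.** Let $\mathcal H$ be the principal stratum in genus $g\ge2$, with its $n=2g-2$ zeros labelled. Its complex dimension is $N=4g-3$. Let $\mathrm{Vol}_g$ be $2N$ times the Lebesgue measure, in period coordinates, of the set of surfaces of area at most one. This is the normalization of [EZ]. Let $c_{\rm area}(g)$ be the area Siegel–Veech constant of $\mathcal H$.

- **Theorem B** ([CMZ, Theorems 19.3 and 19.4]). *As $g\to\infty$ there are asymptotic expansions to all orders, with coefficients in $\mathbb Q[\pi^2]$,*
$$\mathrm{Vol}_g\sim\frac4{2^{2g-2}}\Bigl(1-\frac{\pi^2}{24g}+\frac{\pi^4-60\pi^2}{1152g^2}+\cdots\Bigr),$$
$$c_{\rm area}(g)\sim\frac12-\frac1{8g}-\frac5{32g^2}-\frac{4\pi^2+75}{384g^3}+\cdots.$$
*For $l\ge2$, the coefficient of $g^{-l}$ in the second expansion has degree at most $l-2$ in $\pi^2$.*

The leading terms are the Eskin–Zorich conjectures [EZ] for this stratum. Two small differences from the statement in [CMZ] are explained at the end of Section 7. The conjectures were later proved for all strata [Ag1, Ag2, CMSZ], and the volume expansion was extended in [Sa]. Those proofs rest on the Eskin–Okounkov algorithm or on volume recursions, and we do not recover their greater generality.

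In place of the growth polynomials, Gaussian integrals and cumulants of [CMZ], we use a linear recursion whose limit is solved by a Fermi–Dirac density. This density is familiar from Vershik's limit shape [Vk], [EO, Appendix]. Griguolo, Seminara and Szabo [GSS] derived the volumes from a related saddle-point equation in gauge theory.

Besides textbook facts, we quote the Kerov–Olshanski theorem in Section 3 and three standard counting and mean value formulas in Section 4. These two sections translate between coverings, partitions and flat surfaces. They follow the plan of [CMZ], and we include the proofs.

# Part I: Hook-length moments and quasimodularity

## 1. Partitions and the exchange identity

To a partition $\lambda$ attach the set $X_\lambda=\{\lambda_i-i+\frac12: i\ge1\}\subset\mathbb Z+\frac12$. Its elements are called *particles* and the other half-integers *holes*. Let $\epsilon_x(\lambda)$ be $1$ if $x$ is a particle and $0$ otherwise. Moving a particle to a hole produces the set of another partition. The hooks of $\lambda$ correspond to the pairs consisting of a particle and a hole below it, and the hook length is their distance.

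Define functions $Q_k$ on partitions by the Laurent expansion of
$$W(z)=\sum_{x\in X_\lambda}e^{zx}=\sum_{k\ge0}Q_k(\lambda)z^{k-1},$$
where the first sum converges for $\Re z>0$. Thus $Q_0=1$, $Q_1=0$ and $Q_2=|\lambda|-\frac1{24}$. We grade $\mathcal R=\mathbb Q[Q_2,Q_3,\dots]$ by giving $Q_k$ weight $k$. With formal variables $u_2,u_3,\dots$ put
$$E=\exp\sum_{k\ge2}u_kQ_k,\qquad U(x)=\sum_{k\ge2}u_k\frac{x^{k-2}}{(k-2)!}.$$
For a function $f$ on partitions define
$$\langle f\rangle_q=\frac{\sum_\lambda f(\lambda)q^{|\lambda|}}{\sum_\lambda q^{|\lambda|}},\qquad \langle f\rangle=\frac{\langle fE\rangle_q}{\langle E\rangle_q}.$$

We need two linear maps on polynomials in $x$, which act coefficientwise on power series in other variables:
$$L(x^k)=k!\,Q_k,\qquad (A_m\phi)(x)=\frac1m\int_{-m/2}^{m/2}\phi(x+v)\,dv .$$
Equivalently,
$$Le^{zx}=zW(z),\qquad mz\,A_me^{zx}=2\sinh(mz/2)\,e^{zx}.\tag{1}$$

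For a fixed $m\ge1$ write $x^\pm=x\pm m/2$, and let $x$ run over the numbers with $x^\pm\in\mathbb Z+\frac12$. Then
$$H_m(\phi)=\sum_x\epsilon_{x^+}(1-\epsilon_{x^-})\,\phi(x)$$
is the sum of $\phi$ over the midpoints of the hooks of length $m$.

**Theorem 1.1** (Exchange identity). *For every polynomial $\phi$,*
$$\langle H_m(\phi)\rangle=\sum_{r\ge1}m\,q^{mr}\,\bigl\langle LA_m\bigl(\phi\,e^{mrA_mU}\bigr)\bigr\rangle .$$

*Proof.* Moving a particle from $x^-$ to $x^+$ is a bijection from the partitions with $\epsilon_{x^-}(1-\epsilon_{x^+})=1$ to those with $\epsilon_{x^+}(1-\epsilon_{x^-})=1$. By (1) it adds $mz^2A_me^{zx}$ to $\sum Q_kz^k$. It therefore multiplies $q^{|\lambda|}E$ by $w=q^me^{mA_mU(x)}$, which does not depend on $\lambda$. Hence
$$\langle\epsilon_{x^+}(1-\epsilon_{x^-})\rangle=w\,\langle\epsilon_{x^-}(1-\epsilon_{x^+})\rangle .$$
The bracket on the right exceeds the one on the left by $\langle\epsilon_{x^-}-\epsilon_{x^+}\rangle$, so
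$$\langle\epsilon_{x^+}(1-\epsilon_{x^-})\rangle=\sum_{r\ge1}w^r\,\langle\epsilon_{x^-}-\epsilon_{x^+}\rangle.\tag{2}$$
Multiply by $\phi(x)$ and sum over $x$. Only finitely many $x$ and $r$ contribute to each power of $q$. It remains to use
$$\sum_x(\epsilon_{x^-}-\epsilon_{x^+})\,\psi(x)=m\,LA_m\psi .$$
This holds for all polynomials $\psi$, because for $\psi=e^{zx}$ both sides equal $2\sinh(mz/2)W(z)$. ∎

One sum over hooks is linear in the $Q_k$. This will turn the exchange identity into a recursion.

**Lemma 1.2.** *We have* $\sum_{m\ge1}H_m\bigl(2\cosh(mz/2)e^{zx}\bigr)=W'(z)+\frac12\coth(z/2)\,W(z)$.

*Proof.* The left side is the sum of $e^{zx}$ over both endpoints of all hooks. The particle $x_i=\lambda_i-i+\frac12$ has $\lambda_i$ holes below it, and the sum of $e^{zx}$ over these holes is $e^{zx_i}/(e^z-1)-\sum_{j>i}e^{zx_j}$. Summing over $i$, for $\Re z>0$, we find that $e^{zx_i}$ has the coefficient
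$$\lambda_i+\frac1{e^z-1}-(i-1)=x_i+\tfrac12\coth\tfrac z2 .\qquad ∎$$

Multiply the lemma by $z$ and apply Theorem 1.1. For $F(z)=\sum_k\langle Q_k\rangle z^k$ this gives
$$F'(z)+\Bigl(\frac12\coth\frac z2-\frac1z\Bigr)F(z)=\sum_{m,r\ge1}2mz\cosh\frac{mz}2\;q^{mr}\bigl\langle LA_me^{zx+mrA_mU}\bigr\rangle.\tag{3}$$

## 2. Quasimodularity of $q$-brackets

For even $a\ge2$ let $G_a=-B_a/2a+\sum_{m,r\ge1}m^{a-1}q^{mr}$, where $B_a$ is the Bernoulli number. This is a quasimodular form of weight $a$. The operator $D=q\,d/dq$ preserves quasimodular forms and raises the weight by $2$. For $j\ge1$,
$$\sum_{m,r\ge1}m^{a-1}(mr)^jq^{mr}=\begin{cases}D^jG_a&\text{if }a\ge2\text{ is even},\\ D^{j-1}\bigl(G_2+\frac1{24}\bigr)&\text{if }a=0.\end{cases}\tag{4}$$
Apart from the constant $\frac1{24}$ when $(a,j)=(0,1)$, this has weight $a+2j$.

The polynomial $A_mx^k$ is homogeneous of degree $k$ in $(x,m)$ and even in $m$. Let $\phi$ also be homogeneous in $(x,m)$ and even in $m$. Then the coefficient of $u_{k_1}\cdots u_{k_j}$ in $A_m(\phi\,e^{mrA_mU})$ is a rational linear combination of monomials
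$$(mr)^jm^ix^l\qquad\text{with $i$ even and }\ 2j+i+l=\deg\phi+k_1+\dots+k_j.\tag{5}$$

Let $\mathcal M_k$ be the space of power series in the $u$'s in which the coefficient of each $u_{k_1}\cdots u_{k_j}$ is quasimodular of weight $k+k_1+\dots+k_j$. Clearly $\mathcal M_k\mathcal M_l\subset\mathcal M_{k+l}$.

**Theorem 2.1** (Bloch–Okounkov). *We have $\langle Q_k\rangle\in\mathcal M_k$ and $\langle E\rangle_q\in\mathcal M_0$. In particular, if $f\in\mathcal R$ has weight $k$, then $\langle f\rangle_q$ is quasimodular of weight $k$.*

*Proof.* In (3) write $e^{mrA_mU}=1+(e^{mrA_mU}-1)$. By (1), the first summand contributes $\sum_{m,r}2\sinh(mz)q^{mr}F(z)$. Since $\frac12\coth\frac z2-\frac1z=\sum_{a\ge2}B_az^{a-1}/a!$, comparing coefficients of $z^{k-1}$ for $k\ge2$ gives
$$k\langle Q_k\rangle=\sum_{\substack{2\le a\le k\\ a\text{ even}}}\frac{2G_a}{(a-1)!}\langle Q_{k-a}\rangle+\sum_{m,r\ge1}mq^{mr}\bigl\langle LA_m\bigl(\phi_k\,(e^{mrA_mU}-1)\bigr)\bigr\rangle,$$
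where $\phi_k=\bigl((x^+)^{k-2}+(x^-)^{k-2}\bigr)/(k-2)!$. By (4) and (5), the last sum is a combination of terms
$$u_{k_1}\cdots u_{k_j}\,(D^jG_{i+2})\,\langle Q_l\rangle\qquad\text{with }(2j+i+2)+l=k+k_1+\dots+k_j.$$

Call $k+k_1+\dots+k_j$ the *level* of the coefficient of $u_{k_1}\cdots u_{k_j}$ in $\langle Q_k\rangle$. We have expressed each coefficient of level $e$ as a finite sum of products of a quasimodular form of some weight $e'>0$ and a coefficient of level $e-e'$. Since $\langle Q_0\rangle=1$ and $\langle Q_1\rangle=0$, induction on the level gives $\langle Q_k\rangle\in\mathcal M_k$.

Finally $\partial\log\langle E\rangle_q/\partial u_k=\langle Q_k\rangle$. Hence $\log\langle E\rangle_q$ lies in $\mathcal M_0$, and so does its exponential. ∎

The *hook-length moment* $T_p=\sum_mm^{p-1}H_m(1)$ is the sum of the $(p-1)$-st powers of the hook lengths. Let $\partial_2$ be the derivation of $\mathcal R$ with $\partial_2Q_k=Q_{k-2}$.

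**Theorem 2.2.** *Let $p\ge-1$ be odd and let $f\in\mathcal R$ have weight $k$. Then*
$$\langle T_pf\rangle_q-\langle T_p\rangle_q\langle f\rangle_q-\frac{\delta_{p,-1}}{24}\langle\partial_2f\rangle_q$$
*is quasimodular of weight $k+p+1$.*

*Proof.* Theorem 1.1 with $\phi=1$ gives
$$\langle T_p\rangle-\langle T_p\rangle_q=\sum_{m,r\ge1}m^pq^{mr}\bigl\langle LA_m(e^{mrA_mU}-1)\bigr\rangle.\tag{6}$$
Expand by (5), and sum over $m$ and $r$ by (4) with $a=p+i+1$. By Theorem 2.1 every resulting term lies in $\mathcal M_{p+1}$, except those coming from the constant $\frac1{24}$ in (4).

That constant occurs only for $p=-1$, $i=0$, $j=1$. The monomials with $i=0$ and $j=1$ add up to $mr\,U(x)$, so the exceptional term is $\frac1{24}\langle LU\rangle$. Now multiply by $\langle E\rangle_q\in\mathcal M_0$, use $E\cdot LU=\partial_2E$, and take the coefficient of a monomial in the $u$'s. ∎

## 3. Generating series for torus coverings

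We begin with a remark on the definition of $c_p$. Every non-separating simple loop on the punctured torus can be carried to the standard loop $\alpha$ by an orientation-preserving homeomorphism fixing each puncture. Such a homeomorphism permutes the coverings of a given degree and profile, and it respects both conditions on components. Hence:

$(*)$ *In our weighted counts, the cycle type of the monodromy has the same distribution along every non-separating simple loop.*

In particular our $c_p$, $c'_p$ and $c^0_p$ agree with those of [CMZ], where the weight is averaged over $n$ parallel loops.

Let $f_k(\lambda)$ be the scalar by which the sum of all $k$-cycles acts in the irreducible representation $\lambda$, and put $f_\Pi=\prod f_{\mu_i}$. We quote the following theorem of Kerov and Olshanski ([KO]; for the weights see [EO, §5]): *$f_k$ is given by an element of $\mathcal R$ of mixed weight at most $k+1$, and $f_2=Q_3$.*

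*Proof of Theorem A.* The element $\sum_\beta\beta^{-1}\alpha^{-1}\beta$ acts in the representation $\lambda$ by the scalar $d!\,\chi^\lambda(\alpha)/\dim\lambda$. Taking traces in the regular representation, we see that a given $\alpha\in S_d$ is the first entry of exactly $\sum_{|\lambda|=d}\chi^\lambda(\alpha)^2f_\Pi(\lambda)$ Hurwitz tuples.

We sum over $\alpha$ by the argument of [CMZ, §13]. There are $d!/(m\,(d-m)!)$ cycles of length $m$, so
$$\frac1{d!}\sum_{\alpha\in S_d}m\,r_m(\alpha)\chi^\lambda(\alpha)^2=\frac1{(d-m)!}\sum_{\alpha'\in S_{d-m}}\chi^\lambda(\gamma\alpha')^2,$$
where $\gamma$ is a fixed cycle on the last $m$ letters. By the Murnaghan–Nakayama rule, $\alpha'\mapsto\chi^\lambda(\gamma\alpha')$ is a signed sum of distinct irreducible characters, one for each hook of length $m$. By orthogonality the right side equals $H_m(1)$. Therefore
$$N(\Pi)=\sum_\lambda f_\Pi(\lambda)q^{|\lambda|},\qquad c_p(\Pi)=\sum_\lambda T_p(\lambda)f_\Pi(\lambda)q^{|\lambda|},$$
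and these formulas also hold for the empty profile.

The weight $S_p$ is additive over components. Splitting off the unramified components gives $N(\Pi)=N'(\Pi)N(\emptyset)$ and $c_p(\Pi)=c'_p(\Pi)N(\emptyset)+N'(\Pi)c_p(\emptyset)$. Thus
$$N'(\Pi)=\langle f_\Pi\rangle_q,\qquad c'_p(\Pi)=\langle T_pf_\Pi\rangle_q-\langle T_p\rangle_q\langle f_\Pi\rangle_q.\tag{7}$$
Each $\gamma_i$ is supported in one component. Singling out the component that contains a given cycle of $\alpha$, we get
$$c'_p(\Pi)=\sum_{\emptyset\ne I\subseteq\{1,\dots,n\}}c^0_p(\Pi_I)\,N'(\Pi_{I^c}),\qquad N'(\emptyset)=1.\tag{8}$$

Theorems 2.1 and 2.2, applied to (7), prove the assertions for $c'_p$. The weight is pure for $\mathrm{Tr}^n$ because $\partial_2Q_3^n=0$. The assertions for $c^0_p$ follow from (8) by induction on $n$. ∎

# Part II: The principal stratum in large genus

From now on $u_3=u$ and all other $u_k$ are zero, so that $A_mU=U=ux$. Equations (7) and (8) then say that
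$$\sum_{n\ge1}c^0_p(\mathrm{Tr}^n)\frac{u^n}{n!}=\langle T_p\rangle-\langle T_p\rangle_q.\tag{9}$$
We compute the behaviour of both sides as $q\to1$, for $p=\pm1$.

## 4. From coverings to the stratum

Let $N^0_d$ be the coefficient of $q^d$ in $N^0(\mathrm{Tr}^n)$. For $X\in\mathcal H$ of area one, let $\Theta(X)$ be the sum of the areas of its maximal cylinders of circumference at most $1$. Extend $\Theta$ to $\mathcal H$ by scale invariance. We quote three facts.

1. As $\Delta\to\infty$ we have $\sum_{d\le\Delta}N^0_d\sim\mathrm{Vol}_g\,\Delta^N/(2N)$ ([EO, Proposition 1.6]).
2. The mean of $\Theta$ for the Masur–Veech measure is $\pi c_{\rm area}(g)$ (the Siegel–Veech formula, [Ve], [EM]).
3. A Haar-random lattice of covolume one in $\mathbb C$ has on average $3T^2/\pi$ pairs $\pm v$ of primitive vectors with $|v|\le T$ ([Si]).

**Proposition 4.1.** *For $q=e^{-h}$ and $h\searrow0$,*
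$$c^0_1(\mathrm{Tr}^n)\sim\tfrac12\mathrm{Vol}_g\,\frac{N!}{h^{N+1}},\qquad c^0_{-1}(\mathrm{Tr}^n)\sim\zeta(2)\,c_{\rm area}(g)\,\mathrm{Vol}_g\,\frac{(N-1)!}{h^N}.$$

Approximating a stratum by coverings in this way is Eskin's idea [Ch, Appendix]; compare [CMZ, §§3, 17] and [Do]. The following lemma spares us any estimate near the boundary of $\mathcal H$.

**Lemma 4.2.** *The function $\Theta$ is bounded, and it is continuous almost everywhere.*

*Proof.* Let $X$ have area one. To each cylinder $Z$ counted by $\Theta$ attach the open arc of $\mathbb R/\pi\mathbb Z$ of length $\operatorname{area}(Z)$ centred at the direction of $Z$.

Suppose that two of these cylinders, $Z$ and $Z'$, overlap, at an angle $\theta\in(0,\pi/2]$. A closed geodesic of $Z'$ then crosses $Z$ from one side to the other. So the height of $Z$, and hence its area, is at most $\theta$. The same holds for $Z'$, so the two arcs are disjoint. At most $3g-3$ maximal cylinders can have pairwise disjoint interiors, so no direction lies in more than $3g-3$ arcs. Hence $\Theta\le(3g-3)\pi$.

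Locally on $\mathcal H$ only finitely many homotopy classes of curves have bounded length. The area of the maximal cylinder in a given class, taken to be zero if there is none, is continuous. Indeed, a compact subcylinder survives small deformations, and a limit of cylinders in this class with areas bounded below is a cylinder. So $\Theta$ is continuous away from the null set where some circumference equals $\operatorname{area}(X)^{1/2}$. ∎

*Proof of Proposition 4.1.* Fix a lattice $\Gamma$ of covolume one and $n$ distinct points of $\mathbb C/\Gamma$. The connected coverings of profile $\mathrm{Tr}^n$ branched at these points are the surfaces in $\mathcal H$ whose period coordinates lie in a certain coset of $\Gamma^N$. The covering map is given by integrating the differential, and its degree is the area.

Shrink the coverings of degree at most $\Delta$ by the factor $\Delta^{-1/2}$, and give each the mass $\Delta^{-N}/|\mathrm{Aut}|$. By Riemann sums, these measures converge vaguely to Lebesgue measure on $\{\operatorname{area}\le1\}$. By fact 1 their total masses converge to its total mass, so the convergence is weak. By Lemma 4.2 and fact 2, the mean of $\Theta$ over these coverings tends to $\pi c_{\rm area}(g)$. Since $\Theta$ is bounded, this remains true after averaging over $\Gamma$.

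Let $R_m$ be $1/d!$ times the sum of $r_m(\alpha)$ over the transitive tuples of degree $d$. Take a closed geodesic of the torus with primitive holonomy $v$ that misses the branch points. An $m$-cycle of its monodromy gives a closed geodesic of length $m|v|$ on the covering. By $(*)$, the cylinders of direction $v$ and circumference $m|v|$ therefore have total area $mR_m$ in the weighted sum over coverings of degree $d$. Thus
$$\sum_{\deg X=d}\frac{\Theta(X)}{|\mathrm{Aut}\,X|}=\frac1d\sum_m mR_m\cdot\#\bigl\{\pm v\in\Gamma\text{ primitive}:|v|\le\sqrt d/m\bigr\}.$$
By fact 3 the average of this over $\Gamma$ is $\frac3\pi\sum_mR_m/m=\frac3\pi[q^d]c^0_{-1}(\mathrm{Tr}^n)$. Consequently
$$\sum_{d\le\Delta}[q^d]c^0_{-1}(\mathrm{Tr}^n)\sim\frac{\pi^2}3c_{\rm area}(g)\sum_{d\le\Delta}N^0_d .$$
Also $[q^d]c^0_1(\mathrm{Tr}^n)=dN^0_d$, because $S_1(\alpha)=d$. Both assertions now follow from fact 1 by partial summation. ∎

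## 5. The limit $q\to1$

Put $q=e^{-h}$ and $u=h^2t$, where $t$ is a formal variable. For a polynomial $\phi$ set
$$\mathcal L_h\phi=\bigl\langle L\bigl(\phi(hx)\bigr)\bigr\rangle\in\mathbb R[[t]].$$
The $q$-series involved converge by Theorem 2.1. Define numbers $b_j$ by $\pi z/\sin\pi z=\sum b_jz^{2j}$, and put
$$\mathcal B(y)=1-\sum_{j\ge1}(4j-3)!!\,b_jy^j,\qquad \mathcal C(y)=\mathcal B-4y\mathcal B'=\sum_{j\ge0}(4j-1)!!\,b_jy^j .$$
Let $\tau=t+O(t^3)$ be the power series with $\tau=t\,\mathcal B(\tau^2)^2$.

**Theorem 5.1.** *The limit $\mathcal L=\lim_{h\to0}\mathcal L_h$ exists coefficientwise in $t$, and*
$$\mathcal L(x^2)=\frac1{t\tau}-\frac1{t^2},\qquad \mathcal L\Bigl(\frac1{1-tx}\Bigr)=\mathcal B(\tau^2)\,\mathcal C(\tau^2).$$

*Proof.* We show that the limit of (3) has a unique solution, and then exhibit it.

*The limiting recursion.* For integers $a>a'\ge0$,
$$\lim_{h\to0}h^{a+1}\sum_{m,r\ge1}m^ar^{a'}e^{-hmr}=\sum_{r\ge1}\int_0^\infty s^ar^{a'}e^{-rs}ds=a!\,\zeta(a-a'+1).\tag{10}$$
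Indeed, the Riemann sum $\delta\sum_m(\delta m)^ae^{-\delta m}$ is bounded for $\delta>0$ and tends to $a!$ as $\delta\to0$. Take $\delta=hr$ and use dominated convergence in $r$.

Replace $z$ by $hz$ in (3), multiply by $h$, and write $s=hm$. The result is
$$\mathcal L_h(xe^{zx})+\Bigl(\frac h2\coth\frac{hz}2-\frac1z\Bigr)\mathcal L_h(e^{zx})=\sum_{r\ge1}h\sum_{s\in h\mathbb Z_{>0}}2sz\cosh\frac{sz}2\,e^{-rs}\,\mathcal L_hA_se^{(z+rst)x}.$$
For $k\ge1$, the coefficient of $z^{k-1}t^n$ expresses $[t^n]\mathcal L_h(x^k)$ linearly through the $[t^{n'}]\mathcal L_h(x^{k'})$ with $k'+n'<k+n$. The coefficients coming from the left side are $O(h^2)$. Those from the right side are combinations of sums $h\sum_{r,s}s^{i+1}(rs)^je^{-rs}$, which converge by (10). By induction on $k+n$, the limit exists and is the unique linear functional with $\mathcal L(1)=1$ and
$$\mathcal L(xe^{zx})=\sum_{r\ge1}\int_0^\infty2sz\cosh\frac{sz}2\,e^{-rs}\,\mathcal LA_se^{(z+rst)x}\,ds.\tag{11}$$

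*The candidate.* Put
$$\sigma(\eta)=\frac1{1+e^\eta},\qquad\eta(x)=x-\frac{tx^2}2+\frac1{2\tau}-\frac1{2t},\qquad\rho(x)=\sigma(\eta(x)).$$
Since $\eta(x)=x+O(t)$, we may regard $\rho$ as a power series in $t$. The coefficients of $\rho-\sigma$ and of $\rho'$ decay exponentially as $x\to\pm\infty$. Define
$$\mathcal L^*\phi=-\int_{\mathbb R}\phi\,\rho'\,dx.$$

For a polynomial $\psi$ we have $\mathcal L^*(\psi(\eta(x)))=-\int\psi\sigma'$. To see this, take a primitive $\Psi$ of $\psi\sigma'$ and note that the coefficients of $\Psi(\eta(x))-\Psi(x)$ vanish at $\pm\infty$. By construction $\mathcal B(\tau^2)^2(1-tx)^2=1-2\tau\eta(x)$. Hence, as formal series,
$$\mathcal B(\tau^2)^k\,\mathcal L^*\bigl((1-tx)^k\bigr)=-\int_{\mathbb R}(1-2\tau\eta)^{k/2}\sigma'(\eta)\,d\eta .$$
The beta integral $-\int e^{z\eta}\sigma'(\eta)\,d\eta=\pi z/\sin\pi z$ gives the moments of $-\sigma'$. For $k=0,1,2,-1$ the right side is therefore $1$, $\mathcal B(\tau^2)$, $1$, $\mathcal C(\tau^2)$ respectively. So $\mathcal L^*(1)=1$ and $\mathcal L^*(x)=0$, and $\mathcal L^*$ takes the two values stated in the theorem.

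*The candidate satisfies (11).* We repeat Section 1 with $\rho$ in place of $\epsilon$. Consider
$$I=\iint_{x>x'}\rho(x)\bigl(1-\rho(x')\bigr)\bigl(e^{zx}+e^{zx'}\bigr)\,dx\,dx'.$$
Each of its coefficients in $z$ and $t$ converges absolutely. We have $I=\int e^{zx}\kappa(x)\,dx$, where
$$\kappa(x)=\rho(x)\int_{-\infty}^x(1-\rho)+\bigl(1-\rho(x)\bigr)\int_x^\infty\rho$$
decays exponentially. Moreover
$$\kappa'(x)=\rho'(x)\Bigl(\int_{-\infty}^x(1-\rho)-\int_x^\infty\rho\Bigr)=\rho'(x)\int_{\mathbb R}(x'-x)\rho'(x')\,dx'=x\rho'(x).$$
Integrating by parts, we obtain $zI=\mathcal L^*(xe^{zx})$.

Now use instead the midpoint $x$ and the distance $s$ as coordinates, and put $x^\pm=x\pm s/2$. We have $\rho/(1-\rho)=e^{-\eta}$ and $\eta(x^+)-\eta(x^-)=s(1-tx)$. Exactly as in (2), this gives
$$\rho(x^+)\bigl(1-\rho(x^-)\bigr)=\sum_{r\ge1}e^{-rs(1-tx)}\bigl(\rho(x^-)-\rho(x^+)\bigr).$$
Also $\int(\rho(x^-)-\rho(x^+))\psi(x)\,dx=s\,\mathcal L^*A_s\psi$. After integration over $x$, each coefficient in $z$ and $t$ is a finite combination of the positive series $\sum_rs^{i+1}(rs)^je^{-rs}$, which may be integrated termwise in $s$. Hence $zI$ equals the right side of (11) for $\mathcal L^*$. By uniqueness, $\mathcal L=\mathcal L^*$. ∎

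## 6. Closed formulas

The following formulas are coefficient forms of the generating series in [CMZ, §§12, 19]. A closed formula for the volume goes back to [EO, Theorem 7.1].

**Theorem 6.1.** *For $g\ge2$,*
$$2^{2g-2}\,\mathrm{Vol}_g=-\frac{[y^g]\,\mathcal B^{4g-2}}{(2g-1)\,(4g-3)!!},\qquad 2^{2g-2}\,c_{\rm area}(g)\,\mathrm{Vol}_g=\frac{[y^{g-1}]\,\mathcal B^{4g-4}\mathcal C^2}{(4g-5)!!}.$$

*Proof.* Since $T_1=Q_2+\frac1{24}$, we have $h^2\langle T_1\rangle\to\frac12\mathcal L(x^2)$. For $p=-1$, equation (6) reads
$$h\bigl(\langle T_{-1}\rangle-\langle T_{-1}\rangle_q\bigr)=\sum_{j\ge1}\frac{t^j}{j!}\,h^{j+1}\sum_{m,r\ge1}m^{j-1}r^je^{-hmr}\,\mathcal L_hA_{hm}x^j .$$
Here $A_{hm}x^j$ is $x^j$ plus multiples of $(hm)^ix^{j-i}$ with $i\ge2$. By (10) with $a=j+i-1$, the latter terms contribute $O(h)$. By (10) with the roles of $m$ and $r$ exchanged, the term $x^j$ contributes $\zeta(2)t^j\mathcal L(x^j)$ in the limit. So the whole expression tends to $\zeta(2)\bigl(\mathcal L(\frac1{1-tx})-1\bigr)$.

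Compare these limits with (9) and Proposition 4.1, recalling that $N=2n+1$. This yields
$$\frac{(2n+1)!}{n!}\mathrm{Vol}_g=[t^n]\mathcal L(x^2),\qquad\frac{(2n)!}{n!}c_{\rm area}(g)\mathrm{Vol}_g=[t^n]\mathcal L\Bigl(\frac1{1-tx}\Bigr).$$
With $y=\tau^2$ we have $t=\tau/\mathcal B^2$ and $dt=\mathcal C\mathcal B^{-3}d\tau$. By Theorem 5.1 the two coefficients are
$$\operatorname{Res}\frac{dt}{\tau\,t^{n+2}}=-\frac1{n+1}\operatorname{Res}\frac{d\tau}{\tau^2t^{n+1}}=-\frac{[\tau^{n+2}]\,\mathcal B^{2n+2}}{n+1},\qquad \operatorname{Res}\frac{\mathcal B\,\mathcal C\,dt}{t^{n+1}}=[\tau^n]\,\mathcal B^{2n}\mathcal C^2 .$$
Finally put $n=2g-2$ and use $(2n)!/n!=2^n(2n-1)!!$. ∎

For example, $\mathcal B=1-\frac{\pi^2}6y-\frac{7\pi^4}{24}y^2-\frac{31\pi^6}{16}y^3-\cdots$ gives the known values
$$\mathrm{Vol}_2=\frac{\pi^4}{135},\qquad \mathrm{Vol}_3=\frac{\pi^6}{4860},\qquad \frac{\pi^2}3c_{\rm area}(2)=\frac54,\qquad\frac{\pi^2}3c_{\rm area}(3)=\frac{39}{28}.$$

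## 7. Asymptotics of volumes and Siegel–Veech constants

*Proof of Theorem B.* For $j\ge1$ we have $b_j=2(1-2^{-2j}+3^{-2j}-\cdots)\in\mathbb Q\pi^{2j}$. Thus $0<b_j<2$ and $b_j=2+O(4^{-j})$. From $(4j-1)!!=\prod_{i=1}^j(4i-3)(4i-1)$ we get
$$16^{j-1}(j-1)!^2\le(4j-1)!!\le\tfrac12\,16^jj!^2 .$$

By the upper bound, Lemma A.1 of the appendix applies to both numerators in Theorem 6.1. By the lower bound, its error term divided by the corresponding denominator is $O(g^{C-K})$, with $C$ independent of $K$. Replacing the $b_j$ of large index by $2$ costs an exponentially small error. With $N=4g-3$ we obtain
$$2^{2g-4}\mathrm{Vol}_g\sim\sum_{k\ge0}V_k,\qquad 2^{2g-4}c_{\rm area}(g)\mathrm{Vol}_g\sim\sum_{k\ge0}(V_k'-V_k''),$$
where
$$V_k=\frac{(N-4k)!!}{N!!}[y^k]\mathcal B^N,\qquad V'_k=\frac{(N-4k-2)!!}{(N-2)!!}[y^k]\mathcal B^{N-1}\mathcal C,$$
$$V''_k=\frac{N-1}2\,\frac{(N-4k-4)!!}{(N-2)!!}[y^k]\mathcal B^{N-2}\mathcal C^2 .$$

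Each of these three coefficients of $y^k$ is $\pi^{2k}$ times a rational polynomial in $N$, and has leading term $(-\pi^2N/6)^k/k!$. So $V_k$, $V'_k$ and $V''_k$ expand in $(\pi^2/N)^k\,\mathbb Q[[1/N]]$. As $K$ is arbitrary, the sums are asymptotic expansions to all orders. The values
$$V_0=1,\qquad V_1=-\frac{\pi^2}{6(N-2)},\qquad V_2=\frac{\pi^4}{72N^2}+O(N^{-3})$$
give the expansion of the volume.

Now insert $\mathcal C=\mathcal B-4y\mathcal B'$ and use $[y^k]\,y\mathcal B'\mathcal B^{N-1}=\frac kN[y^k]\mathcal B^N$. This shows that $V'_k=V_k$. Keeping only the leading term of $[y^k]\,y^2\mathcal B'^2\mathcal B^{N-2}$, we also find that
$$\frac{V''_k}{V_k}=\frac{N(N-1)}{2(N-4k)(N-4k-2)}\Bigl(1-\frac{8k}N+\frac{16k(k-1)}{N^2}+O(N^{-3})\Bigr)=\frac{N-1}{2(N-2)}-\frac{e_k}{N^2},$$
where $e_k\in4k+N^{-1}\mathbb Q[[1/N]]$ and $e_0=0$. Therefore
$$c_{\rm area}(g)\sim\frac{2g-3}{4g-5}+\frac1{N^2}\,\frac{\sum_{k\ge1}e_kV_k}{\sum_{k\ge0}V_k}.\tag{12}$$

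The first term is $\frac12-\frac1{8g}-\frac5{32g^2}-\frac{25}{128g^3}-\cdots$, and the second is $-\frac{\pi^2}{96g^3}+O(g^{-4})$. The quotient of sums in (12) lies in $\mathbb Q[[\pi^2/N,1/N]]$, which gives the bound on the degrees. ∎

**Remark.** Theorem B differs from the text of [CMZ] in two respects.

- The term $(\pi^4-60\pi^2)/1152g^2$ appears there with a minus sign. The computation above gives a plus sign. As a check, at $g=6$ the exact value of $2^{2g-4}\mathrm{Vol}_g$ is $0.9125\ldots$, while the three-term expansion gives $0.9195$ with the plus sign and $0.9434$ with the minus sign.
- The degree $l-2$ stated there must be read as an upper bound. With $\xi=\pi^2/6N$, the terms of (12) that reach this degree for $l\ge3$ come from $N^{-2}e^{\xi}\sum_k4k(-\xi)^k/k!=-4\xi/N^2$. So the bound is not attained for $l\ge4$.

## Appendix: Products of many divergent series

A high coefficient of a product of rapidly divergent series comes mainly from the terms in which one factor carries almost all of the degree. This principle is classical; see [Ben] and [CMZ, Appendix]. We need it when the number of factors grows with the degree.

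**Lemma A.1.** *Fix $K\ge1$. Let $d\ge3K$ and $M\le5d$, and let $F_1,\dots,F_M$ be power series with constant term $1$ and $|[y^j]F_i|\le16^jj!^2$. Then*
$$[y^d]\prod_{i=1}^MF_i=\sum_{i=1}^M\sum_{k=0}^{K-1}[y^{d-k}]F_i\cdot[y^k]\prod_{i'\ne i}F_{i'}+O_K\bigl(16^d\,d!^2\,d^{2-K}\bigr).$$

*Proof.* Expand the left side over $j_1+\dots+j_M=d$. The double sum collects exactly the terms in which some $j_i$ exceeds $d-K$.

In any other term, some subset of the $j_i$ has its sum in $[K,d-K]$. Indeed, take a single $j_i\ge K$ if there is one, and otherwise add up parts until their sum first reaches $K$. Hence $\prod j_i!\le K!\,(d-K)!=O_K(d!\,d^{-K})$. We use this for one of the two factors $\prod j_i!$ in the bound $16^d\prod j_i!^2$ on the term. It then suffices to show that
$$\sum_{j_1+\dots+j_M=d}\ \prod_ij_i!=O(d^2d!).$$

Put $\varepsilon=(d^2d!)^{-1/d}\le e/d$. The sequence $j!\,\varepsilon^j$ is log-convex. It is at most $2e^2/d^2$ at $j=2$ and at $j=d$, and therefore also in between. So $\sum_{j=1}^dj!\,\varepsilon^j\le(e+2e^2)/d<18/d$, and the sum in question is at most
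$$\varepsilon^{-d}(1+18/d)^M\le e^{90}d^2d!.\qquad ∎$$
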